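\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pf}{\medskip\noindent{\bf Proof.}\ \ }

\begin{document}

\title{Torelli theorems for half twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cyclic cover of projective space branched along a smooth hypersurface
carries Hodge structures with an action of a cyclotomic field. Van Geemen and
Izadi asked whether the hypersurface can be recovered from their half twists. We
answer this question for the very general hypersurface of each degree $d\geq3$
and each positive dimension. The rational Hodge structure alone suffices, except
for plane cubics, plane quartics, cubic surfaces and cubic threefolds, where it
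does not. Outside these four cases we also show that the first order variation
determines every smooth hypersurface.
\end{abstract}

\maketitle

\noindent{\bf Introduction}

\medskip

To a smooth hypersurface $X\subset\PP^k$ of degree $d\geq 3$, with $k\geq2$, one
attaches the $d$-fold cyclic cover $Y$ of $\PP^k$ branched along it. For each
divisor $m\geq3$ of $d$, the part $V_m(X)$ of $H^k(Y,\QQ)$ on which the
covering automorphism has eigenvalues of order $m$ is a Hodge structure with an
action of the field of $m$-th roots of unity. Shifting the Hodge types of the
eigenspaces according to a CM-type gives its half twist, introduced by van
Geemen \cite{vG}.

In three cases these Hodge structures are known to describe the moduli of $X$.
For cubic surfaces \cite{ACT1}, plane quartics \cite{Ko} and cubic threefolds
\cite{ACT2}, \cite{LS}, the moduli space is an open subset of a ball quotient,
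and $X$ is determined by $V_d(X)$ together with its lattice, its polarization
and its automorphism. Van Geemen and Izadi \cite[7.1]{vGI} asked whether the
half twist of $V_d(X)$ determines $X$ in general. They pointed out two
difficulties: the automorphism is not part of the data, and for composite $d$
the Hodge structure $V_d(X)$ is only a piece of the cohomology of $Y$. Their
result in this direction is that, for cubics, the period map is generically
finite \cite[7.4]{vGI}.

In this paper we treat all $d$ and $k$. We call the pair $(d,k)$
\emph{exceptional} if it is one of
\[
(3,2),\qquad (3,3),\qquad (3,4),\qquad (4,2).
\]
A \emph{twist} of $V_m$ is the result of any finite sequence of half twists and
Tate twists; the empty sequence is allowed. We write $X\cong X'$ for projective
equivalence.

\medskip

\noindent{\bf Theorem (cf.\ \ref{twists}, \ref{fail}).}
Let $W$ be a twist of $V_m$. If $(d,k)$ is not exceptional, $X$ is very general
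and $X'\subset\PP^k$ is any smooth hypersurface of degree $d$, then
\[
W(X)\cong W(X')\quad\hbox{as rational Hodge structures}
\qquad\Longrightarrow\qquad X\cong X'.
\]
If $(d,k)$ is exceptional, then for every $X$ there is an $X'$ for which this
implication fails.

\medskip

The isomorphism is not required to respect a lattice, a polarization or the
action of the field. Thus the three ball quotients are precisely the cases where
the half twist varies but does not determine the very general $X$ over $\QQ$.
In the non-exceptional cases, if one keeps the lattice and a polarization, the
conclusion holds for $X$ in a dense Zariski open set. We deduce the theorem from
a stronger statement (Theorem \ref{main}): for very general $X$, the Hodge
structure $V_m(X)$ does not occur in the cyclic cover of any other smooth
hypersurface of the same degree and dimension, even after tensoring with the
cohomology of a variety defined over $\overline{\QQ}$. The main step holds
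without any assumption of generality.

\medskip

\noindent{\bf Theorem (cf.\ \ref{var}).}
If $(d,k)$ is not exceptional, every smooth $X$ is determined by the
infinitesimal variation of the Hodge structure $W(X)$.

\medskip

The corresponding problem for the cohomology of $X$ itself was solved in most
cases by Donagi \cite{Do}. Further cases are due to Cox and Green \cite{CoG} and
to Voisin \cite{Vo}. Donagi's method was applied to certain weighted
hypersurfaces, among them cyclic covers, by M.-H.~Saito \cite{Sa} and by Donagi
and Tu \cite{DT}. Their theorems concern the whole polarized primitive
cohomology and carry numerical restrictions. Categorical Torelli theorems for
cyclic covers are studied in \cite{DJR}.

We follow Donagi's strategy. The symmetrizer and the Euclidean algorithm in
Section \ref{secrec} are his, and the passage from first order variations to
rational Hodge structures is the argument of \cite{CDT} in the form used in
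\cite{Vo}. Two more ingredients are needed here. The eigenspaces are recovered
as the indecomposable summands of a module (Section \ref{secalg}), which removes
the need for the automorphism. Next, for quartics of odd dimension and in some
other cases with $m=4$, the algorithm stops in degree $d/2$, where the quadrics
through a Veronese variety are mixed with relations coming from $X$. We separate
the two, for every smooth $X$, by comparing the syzygies of the Veronese variety
with a Koszul complex (Section \ref{secver}).

Our results concern the Torelli question of \cite{vGI}. We make no progress on
the harder problem considered there, the construction of Kuga--Satake
correspondences.

\section{Half twists and cyclic covers.}

\subsection{The Hodge structures $V_m$.}
Put $n=k+1$ and $S=\CC[x_0,\ldots,x_k]$. Let $U\subset S_d$ be the open set of
equations of smooth hypersurfaces. For $F\in U$ let $X$ be its zero locus, let
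\[
Y:\quad x_{k+1}^d+F=0\qquad(\subset\PP^{k+1}),
\]
and let $H(X)$ be the primitive part of $H^k(Y,\QQ)$. Multiplication of
$x_{k+1}$ by $\zeta=e^{2\pi i/d}$ induces an automorphism $\alpha$ of $H(X)$.
We have
\[
H(X)=\bigoplus_{m\mid d,\ m>1}V_m(X),
\]
where the eigenvalues of $\alpha$ on $V_m(X)$ have order $m$. From now on $m\geq
3$, so the field $K$ of $m$-th roots of unity, which acts on $V_m(X)$, is a
CM-field. A prime indicates the corresponding object for a second form $F'\in U$.

\subsection{Twists.}\label{deftw}
Let $V$ be a Hodge structure with an action of $K$. A CM-type of $K$ splits each
$V^{p,q}$ as $V^{p,q}_+\oplus V^{p,q}_-$, the first summand being the sum of the
eigenspaces for the embeddings in the type. The half twists are given by
\[
V_{1/2}^{p,q}=V_+^{p+1,q}\oplus V_-^{p,q+1},\qquad
V_{-1/2}^{p,q}=V_+^{p-1,q}\oplus V_-^{p,q-1}.
\]
We allow negative $p$ and $q$, so both are always defined. In \cite{vG} and
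\cite{vGI} the half twist is said to exist when no negative indices occur.

Every twist $W$ of $V$ has the form $V\otimes_KL$, where $L$ is the same twist
of the trivial Hodge structure $K$. The Hodge structure $L$ is polarizable, and
there are only countably many such $L$. We have inclusions of Hodge structures
\begin{equation}\label{incl}
W\subset V\otimes_\QQ L,\qquad V\subset W\otimes_\QQ L^*
\end{equation}
(cf.\ \cite[1.6]{vGI}). If $V$ is a polarizable variation of Hodge structure,
then so is $W$.

\subsection{The Jacobian ring.}\label{jac}
Let $J\subset S$ be the ideal generated by the partial derivatives of $F$, and
put
\[
R=S/J,\qquad \sigma=n(d-2).
\]
The partial derivatives form a regular sequence, so $\dim R_j$ does not depend
on $F\in U$. By Macaulay's theorem $\dim R_\sigma=1$ and the products $R_j\times
R_{\sigma-j}\to R_\sigma$ are perfect pairings. In particular
\begin{equation}\label{faith}
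R_e\longrightarrow\Hom(R_a,R_{a+e})\quad\hbox{is injective if}\quad
a\geq0,\ \ a+e\leq\sigma .
\end{equation}
Since $\sigma-2d=(k-1)(d-2)-4$, for a non-exceptional pair we have
\begin{equation}\label{num}
\sigma\geq 2d,\qquad\hbox{or}\qquad (d,k)=(5,2)\ \hbox{ and }\ \sigma=2d-1.
\end{equation}
\emph{In Sections \ref{secalg}--\ref{sector} the pair $(d,k)$ is not
exceptional.}

\subsection{First order variations.}\label{ivhs}
For $0<a<d$, Griffiths' residues identify the $\zeta^a$-eigenspace of $\alpha$
in $H(X)^{k-q,q}$ with $R_{d(q+1)-n-a}$. The derivative of the period map in the
direction $G\in S_d$ is multiplication by $G$, up to nonzero constants which can
be absorbed in the identifications (\cite{CaG}, \cite{CT}). It depends only on
the class of $G$ in $R_d$.

The \emph{infinitesimal variation} of $H(X)$ is the sum of its Hodge summands,
graded by $q$ and viewed as a module over $\Sym(R_d)$. We use the same term for
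$V_m(X)$ and its twists. For $0\leq b<d$ define the graded module
\[
M_b=R_b\oplus R_{b+d}\oplus R_{b+2d}\oplus\cdots .
\]
Then the infinitesimal variation of $V_m(X)$ is the direct sum of one shifted
copy of $M_b$ for each $b$ in
\[
B_m=\{\,b:\ 0\leq b<d,\ \ \hbox{$b+n$ has order $m$ in $\ZZ/d\ZZ$}\,\}.
\]
The same holds for any twist of $V_m(X)$; only the shifts change.

\subsection{Remark.}
For $d=2k+3$ the unit $a=k+2$ exceeds $d/2$, and the corresponding eigenspace in
$H^{k,0}(Y)$ is $R_0\neq0$. So this degree, which for $k=2$ is that of septic
surfaces, should be removed from the list of effective half twists in
\cite[2.7]{vGI}. With the convention of \ref{deftw} it needs no special
treatment below.

\section{Linear maps in the Jacobian ring.}\label{secalg}

\subsection{}
We need to know that certain linear maps between graded pieces of $R$ are
multiplications. Both statements of this kind follow from the next lemma.

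\subsection{Lemma.}\label{swap}
Let $1\leq a\leq j\leq d$ and let $\psi:R_a\to R_j$ be a linear map. Suppose that
\[
\psi(xu)\,yw=\psi(yu)\,xw\qquad\hbox{in }R_\sigma
\]
for all $x,y\in S_1$, $u\in S_{a-1}$ and $w\in S_{\sigma-j-1}$. Then $\psi$ is
multiplication by a unique element of $R_{j-a}$.

\pf
For monomials $u\in S_a$ and $w\in S_{\sigma-j}$, the element $\psi(u)w$ of
$R_\sigma$ does not change if a variable of $u$ is exchanged with a variable of
$w$. So it depends only on $uw$, and there is a linear map
$\lambda:S_{\sigma-j+a}\to R_\sigma$ with $\lambda(uw)=\psi(u)w$. By (\ref{num})
we have $\sigma-j\geq d-1$, hence $J_{\sigma-j+a}=S_aJ_{\sigma-j}$, and $\lambda$
vanishes on this space. By duality $\lambda$ is multiplication by some $r\in
R_{j-a}$. Now $(\psi(u)-ru)w=0$ for all $w$, so $\psi(u)=ru$. Uniqueness is
(\ref{faith}).
\qed

\subsection{Lemma.}\label{indec}
The graded modules $M_b$ are indecomposable. Moreover
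\[
\dim R_0<\dim R_1<\cdots<\dim R_{d-1},
\]
so $b$ is determined by the dimension of the lowest graded piece of $M_b$.

\pf
Let $\psi$ be a graded endomorphism of $M_b$. Since $R_b$ generates $M_b$, it
suffices to show that $\psi$ is a scalar on $R_b$. This is clear for $b=0$. For
$b\geq1$, $u\in S_{b-1}$ and $p\in S_{d-1}$ we have
\[
\psi(xu)\,yp=\psi(xyup)=\psi(yu)\,xp .
\]
As $\sigma-b-1\geq d-1$, every monomial of degree $\sigma-b-1$ is a multiple of
such a $p$. Lemma \ref{swap} applies with $a=j=b$.

For $j\leq d-2$ we have $R_j=S_j$. Finally
\[
\dim R_{d-1}-\dim R_{d-2}=\binom{n+d-3}{d-1}-n .
\]
For $n=3$ this is $d-3>0$, and for $n\geq4$ it is at least $\binom n2-n>0$.
\qed

\subsection{Lemma.}\label{symm}
(The symmetrizer lemma, \cite{Do}, \cite{DG}.)
Let $1\leq a\leq j\leq d$ with $a+j<\sigma$. A linear map $\psi:R_a\to R_j$ such
that $u\psi(v)=v\psi(u)$ for all $u,v\in R_a$ is multiplication by a unique
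element of $R_{j-a}$.

\pf
For $u\in S_{a-1}$ and $v\in S_a$ we have
\[
\psi(xu)\,yv=\psi(v)\,xyu=\psi(yu)\,xv .
\]
Since $\sigma-j-1\geq a$, Lemma \ref{swap} applies.
\qed

\section{Recognizing the Veronese variety.}\label{secver}

\subsection{Veronese ideals.}\label{ver}
Let $g\geq2$ and let $P=\Sym(S_g)$, a polynomial ring whose variables we place
in degree $g$. Multiplication of polynomials gives a graded homomorphism
\[
\pi:P\longrightarrow S .
\]
It is injective on the linear forms of $P$. Its kernel $I$ is the ideal of the
$g$-th Veronese embedding of $\PP^k$, and has height $\dim S_g-n\geq3$. We use
the following known facts about $I$ and the minimal free resolution $E_\bullet$
of $P/I$.
\begin{enumerate}
\item[(a)] The ideal $I$ is generated by the $2\times2$ minors of the matrix
$(x_iw)$, where $0\leq i\leq k$, $w$ runs over the monomials of degree $g-1$,
and the entries are regarded as linear forms of $P$.
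\item[(b)] The module $E_2$ is generated in degree $3g$ (Green \cite{Gr}).
\item[(c)] If $g=2$, the module $E_3$ is generated in degree $4g=8$
(\cite{JPW}; see also \cite{OP}).
\end{enumerate}

\subsection{}
Let $g$ be a proper divisor of $d$. Then $g\leq d-2$, so $R_g=S_g=R'_g$. Put
\[
Q=\ker(\Sym^2S_g\to R_{2g}),\qquad Q'=\ker(\Sym^2S_g\to R'_{2g}).
\]
If $2g=d$, the space $Q$ is strictly larger than the space of quadrics in $I$,
and its elements have no common zero. The next proposition shows that it still
contains the quadrics of only one Veronese variety.

\subsection{Proposition.}\label{poly}
Let $g$ be a proper divisor of $d$. If $2g=d$, assume that $g\geq4$, or that
$g=2$ and $n\geq5$. Let $\varphi\in GL(S_g)$ be such that $\Sym^2\varphi$ maps
$Q$ onto $Q'$. Then $\varphi$ is induced by an element of $GL(S_1)$.

\pf
For $g=1$ there is nothing to prove, so let $g\geq2$. Extend $\varphi$ to an
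automorphism of $P$ and put $\widetilde I=\varphi^{-1}(I)$. The quadrics of $I$
lie in $Q'$, so those of $\widetilde I$ lie in $Q$. Hence
\[
\pi(\widetilde I)\subset J.
\]
It suffices to prove that $\pi(\widetilde I)=0$. Indeed, then $\widetilde
I\subset I$, and equality holds because the Hilbert functions agree. So
$\varphi$ preserves the Veronese variety and comes from an automorphism of
$\PP^k$; a scalar factor is absorbed by taking its $g$-th root.

If $2g<d$, then $2g\leq d-g\leq d-2$, so $J_{2g}=0$ and we are done. From now on
$2g=d$. Statements \ref{ver}(a)--(c) hold for $\widetilde I$, with the matrix
$(\varphi^{-1}(x_iw))$.

Let $(E_\bullet,\delta)$ be the minimal resolution of $P/\widetilde I$, and let
$C_\bullet$ be the Koszul complex of the partial derivatives of $F$ over $S$. It
is a resolution of $R$, and $C_i$ is a free $S$-module generated in degree
$i(d-1)$. We regard it as a complex of $P$-modules through $\pi$. The map
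$P/\widetilde I\to R$ lifts to a graded $P$-linear map of complexes
\[
f_i:E_i\longrightarrow C_i,\qquad f_0=\pi .
\]

We claim that $f_2=0$. If $g\geq4$ this is clear, since $E_2$ is generated in
degree $3g<4g-2=2(d-1)$. Let $g=2$. Then $E_2$ and $C_2$ are both generated in
degree $6$, so $f_2$ is given on generators by a constant matrix $\Omega$. But
$E_3$ is generated in degree $8$ and $C_3$ in degree $9$. So $f_3=0$, and
therefore $f_2\delta_3=0$. The entries of the matrix $\Omega\delta_3$ are linear
forms of $P$, and $\pi$ is injective on these. Thus $\Omega\delta_3=0$ over $P$.
As $\widetilde I$ has height at least $3$, we have
$\operatorname{Ext}^2_P(P/\widetilde I,P)=0$. It follows that
$\Omega=\Omega_1\delta_2$ for some matrix $\Omega_1$ over $P$. The entries of
$\delta_2$ have positive degree and those of $\Omega$ are constant, so
$\Omega=0$. This proves the claim.

Consequently $f_1$ factors through $E_1/\delta_2E_2=\widetilde I$. Its
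components are graded $P$-linear maps $h_i:\widetilde I\to S(1-d)$ with
\[
\pi(G)=\sum_{i=0}^k h_i(G)\,\frac{\partial F}{\partial x_i}
\qquad(G\in\widetilde I).
\]
They send the quadrics of $\widetilde I$ to $S_1$. Suppose that $\pi(\widetilde
I)\neq0$. Then there is a $2\times2$ minor $G_0$ with $\pi(G_0)\neq0$. Choose
$h=h_i$ such that the linear form $\ell=h(G_0)$ is not zero.

Assume first that $g\geq4$. Write $(p_s)$ and $(p'_s)$ for the two rows which
contain $G_0$, put $G_{st}=p_sp'_t-p_tp'_s$, and number the columns so that
$G_0=G_{12}$. In $P$ we have $p_sG_{12}=p_1G_{s2}+p_2G_{1s}$. Applying $h$ we
get
\[
\ell\,p_s\in p_1S_1+p_2S_1\qquad\hbox{for all }s.
\]
The $p_s$ are linearly independent in $S_g$, so $\dim S_{g-1}\leq2n$. This is
false, because $\dim S_{g-1}\geq n(n+1)(n+2)/6$ and $n\geq3$.

Assume now that $g=2$ and $n\geq5$. For every quadric $G\in\widetilde I$ we have
\[
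\pi(G)\,\ell=h(GG_0)=\pi(G_0)\,h(G).
\]
Thus all the $\pi(G)$ are divisible by $c=\pi(G_0)/\gcd(\pi(G_0),\ell)$, a form
of degree $3$ or $4$. Let $D\subset\PP^k$ be the scheme defined by $c$. The
Veronese embedding of $D$ factors through the zero scheme of $\widetilde I$,
which is a second Veronese image of $\PP^k$. So we obtain a morphism
$\nu:D\to\PP^k$ and an isomorphism $\nu^*{\mathcal O}(2)\cong{\mathcal O}_D(2)$
which sends $\nu^*(x_ix_j)$ to $\varphi^{-1}(x_ix_j)|_D$.

Since $\dim D\geq3$, the Grothendieck--Lefschetz theorem gives
$\operatorname{Pic}D=\ZZ\cdot{\mathcal O}_D(1)$. (This theorem does not require
$D$ to be smooth or reduced, see \cite[XII, 3.7]{SGA2}.) Hence $\nu^*{\mathcal
O}(1)\cong{\mathcal O}_D(1)$. Moreover $H^0(D,{\mathcal O}_D(j))=S_j$ for
$j=0,1,2$. So there are linear forms $\ell_0,\ldots,\ell_k$ with
\[
\varphi^{-1}(x_ix_j)=\ell_i\ell_j\qquad\hbox{in }S_2 .
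\]
Then $\pi$ kills all the $2\times2$ minors, contrary to $\pi(G_0)\neq0$.
\qed

\section{Recovering the hypersurface.}\label{secrec}

\subsection{Theorem.}\label{var}
Let $F,F'\in U$ and let $\theta:R_d\to R'_d$ be a linear isomorphism. Suppose
that, through $\theta$, each $M_b$ with $b\in B_m$ is isomorphic to a direct
summand of a finite direct sum of shifts of $M'_0,\ldots,M'_{d-1}$. Then
$X\cong X'$.

In particular, for any twist $W$ of $V_m$, if $W(X)$ and $W(X')$ have isomorphic
infinitesimal variations, then $X\cong X'$.

\pf
We first choose an eigenspace. If $(d,k)=(5,2)$ we take $b=1$, which lies in
$B_5$. In the other cases we take $b\in B_m$ different from $0$ and $d/2$, if
possible. As $B_m$ has at least two elements, this is impossible only if
$B_m=\{0,d/2\}$. Then $\pm d/m$ are the only elements of order $m$ in
$\ZZ/d\ZZ$ and they differ by $d/2$, so $m=4$. In that case we take $b=d/2$.
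Note that then either $d\geq8$, or $d=4$ and $n$ is odd, hence $n\geq5$. In all
cases $0<b<d$, we have $b+d<\sigma$ by (\ref{num}), and
\[
g=\gcd(b,d)
\]
satisfies the hypothesis of Proposition \ref{poly}.

By Lemma \ref{indec} and the Krull--Schmidt theorem, $M_b$ is isomorphic to a
shift of some $M'_{b'}$, and then $b'=b$. Let us call \emph{triple of type}
$(a,j)$ a triple of linear isomorphisms
\[
\varphi:R_a\to R'_a,\qquad \chi:R_j\to R'_j,\qquad \omega:R_{a+j}\to R'_{a+j}
\]
with $\omega(uv)=\varphi(u)\chi(v)$. The map $\theta$ and the first two graded
pieces of the isomorphism $M_b\cong M'_b$ form a triple of type $(b,d)$. Call a
triple \emph{standard} if there is one $A\in GL(S_1)$ such that each of its
three maps is, up to a nonzero scalar, induced by the action of $A$ on $S$. If
this holds for $\varphi$ and $\chi$, it also holds for $\omega$.

We show, by induction on $a+j$, that a triple of type $(a,j)$ is standard
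whenever
\[
1\leq a\leq j\leq d,\qquad a+j<\sigma,\qquad \gcd(a,j)=g .
\]
Suppose $a=j$, so that both are equal to $g$. The map $\psi=\chi\varphi^{-1}$
satisfies $u\psi(v)=v\psi(u)$, so it is a scalar by Lemma \ref{symm}. Hence
$\Sym^2\varphi$ maps $Q$ onto $Q'$, and the triple is standard by Proposition
\ref{poly}.

Suppose $a<j$. For $r\in R_{j-a}$ define $\psi_r:R'_a\to R'_j$ by
$\psi_r(\varphi(u))=\chi(ru)$. The expression
\[
\varphi(v)\,\psi_r(\varphi(u))=\omega(ruv)
\]
is symmetric in $u$ and $v$. By Lemma \ref{symm}, $\psi_r$ is multiplication by
a unique element $\tau(r)$ of $R'_{j-a}$. The linear map $\tau$ is injective by
(\ref{faith}), hence bijective, and $\chi(ru)=\tau(r)\varphi(u)$. So $\varphi$,
$\tau$ and $\chi$, with the first two exchanged if necessary, form a triple to
which the induction hypothesis applies. Thus $\varphi$ and $\chi$ are induced,
up to scalars, by the same $A$, and the original triple is standard.

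Applying this to our triple of type $(b,d)$, we find $A$ with $A(J_d)=J'_d$.
After a change of coordinates $J_d=J'_d$, and we conclude by the Mather--Yau
argument, as in \cite{Do}. Put $F_t=(1-t)F+tF'$. The tangent space to the
$GL(S_1)$-orbit of $F_t$ is the degree $d$ part of its Jacobian ideal. It is
contained in $J_d$, and equal to $J_d$ when $F_t\in U$. By Euler's formula it
then contains $dF_t/dt=F'-F$. Along a smooth path from $0$ to $1$ in
$\{t\in\CC:F_t\in U\}$ we can therefore choose $\xi_t\in\mathfrak{gl}(S_1)$,
depending continuously on $t$, with $dF_t/dt=\xi_tF_t$. Integrating this
equation shows that $F'$ is in the orbit of $F$.
\qed

\section{Torelli theorems.}\label{sector}

\subsection{Hodge loci.}\label{cdk}
We use the theorem of Cattani, Deligne and Kaplan \cite{CDK}. For a polarized
integral variation of Hodge structure of weight zero on a smooth
quasi-projective variety $T$, the pairs consisting of a point of $T$ and an
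integral Hodge class at that point, of norm at most a given bound, form an
algebraic variety which is finite over $T$. As usual, `very general' means
outside a countable union of proper closed subvarieties.

\subsection{Proposition.}\label{end}
For very general $X$, the algebra of Hodge endomorphisms of $H(X)$ is
$\QQ[\alpha]$. In particular $V_m(X)$ is a simple Hodge structure with
endomorphism algebra $K$.

\pf
Let ${\mathcal E}$ be this algebra. It is semisimple, because $H(X)$ is
polarized. For very general $F$ its elements remain of type $(0,0)$ under
parallel transport in $U$. So ${\mathcal E}\otimes\CC$ is a subalgebra of the
algebra of graded endomorphisms of the infinitesimal variation of $H(X)$. By
Lemma \ref{indec} this module is a sum of $d-1$ pairwise non-isomorphic
indecomposable modules. The quotient of its endomorphism algebra by the radical
is thus $\CC^{d-1}$. A semisimple subalgebra meets the radical trivially, so
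$\dim{\mathcal E}\leq d-1=\dim\QQ[\alpha]$.
\qed

\subsection{Theorem.}\label{main}
Let ${\mathcal L}$ be a countable set of polarizable rational Hodge structures.
For very general $X$ the following holds. If $X'\subset\PP^k$ is any smooth
hypersurface of degree $d$ and there is a nonzero morphism of Hodge structures
\[
\gamma:V_m(X)\longrightarrow H(X')\otimes L\qquad\hbox{with }L\in{\mathcal L},
\]
then $X\cong X'$.

\pf
We may fix $L$, necessarily of weight zero, and choose a lattice and a
polarization on it. By Proposition \ref{end} we only need to consider injective
$\gamma$, and after scaling we may take $\gamma$ integral. By \ref{cdk} the
triples $(F,F',\gamma)$ of this kind form a countable union of irreducible
varieties $Z$, each finite over $U\times U$. If $Z$ does not dominate the first
factor, we remove the closure of its image from $U$. It remains to show that
$X\cong X'$ at every point of a $Z$ which does dominate the first factor.

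Let $Z^\circ\subset Z$ be a dense open subset which is smooth over the first
factor. On $Z^\circ$ the map $\gamma$ is an injective morphism of polarized
variations of Hodge structure. Orthogonal projection onto its image gives a
morphism of variations $\rho$ with $\rho\gamma=1$. Fix a point of $Z^\circ$ and
let
\[
\Theta\subset R_d\oplus R'_d
\]
be the image of the tangent space at this point. On the Hodge summands we have,
by \ref{ivhs},
\[
\gamma\circ w=w'\circ\gamma,\qquad w\circ\rho=\rho\circ w'
\qquad\hbox{for all }(w,w')\in\Theta .
\]
The projection $\Theta\to R_d$ is surjective. The projection $\Theta\to R'_d$ is
injective: if $w'=0$, then $w$ acts as zero on $M_b$ for $b\in B_m$, and $w=0$ by
(\ref{faith}), since $b+d\leq\sigma$. As $\dim R_d=\dim R'_d$, the space
$\Theta$ is the graph of an isomorphism $\theta:R_d\to R'_d$.

Through $\theta$, the maps $\gamma$ and $\rho$ exhibit the infinitesimal
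variation of $V_m(X)$ as a direct summand of that of $H(X')\otimes L$. Since $L$
is constant, the latter is a direct sum of shifts of the $M'_b$. Theorem
\ref{var} now gives $X\cong X'$ at every point of $Z^\circ$. Smooth
hypersurfaces of degree $d\geq3$ are stable \cite[Proposition 4.2]{GIT}, so
projective equivalence is a closed relation on $U\times U$. Hence $X\cong X'$ at
every point of $Z$.
\qed

\medskip

For example, ${\mathcal L}$ may consist of all Tate twists of the cohomology
groups of smooth projective varieties defined over $\overline{\QQ}$.

\subsection{Corollary.}\label{twists}
Let $W$ be a twist of $V_m$, and let $X'\subset\PP^k$ be any smooth hypersurface
of degree $d$.
\begin{enumerate}
\item If $X$ is very general and $W(X)\cong W(X')$ as rational Hodge structures,
then $X\cong X'$.
\item Fix a lattice and a polarization on the variation $W$. There is a dense
Zariski open set $U_0\subset U$ such that, if $F\in U_0$ and $W(X)\cong W(X')$
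as polarized integral Hodge structures, then $X\cong X'$.
\end{enumerate}
In both statements the condition on $X$ does not depend on $X'$.

\pf
By (\ref{incl}), an isomorphism $W(X)\cong W(X')$ gives an inclusion
\[
V_m(X)\subset W(X')\otimes L^*\subset H(X')\otimes L\otimes L^* ,
\]
and the first statement follows from Theorem \ref{main}.

An isometry is a Hodge class in $\Hom(W(X),W(X'))$ whose norm is the rank of
$W$. By \ref{cdk} the pairs $(F,F')$ which admit an integral Hodge isometry form
a closed subvariety of $U\times U$. Remove from it the pairs with $X\cong X'$.
The image of the rest in the first factor is constructible, and by the first
statement it contains no very general point. We take for $U_0$ the complement of
its closure.
\qed

\subsection{Corollary.}
For very general $X$ and every smooth $X'\subset\PP^k$ of degree $d$, all
morphisms of Hodge structures $V_m(X)\to H(X')$ are induced by algebraic cycles
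on $Y\times Y'$.

\pf
If there is a nonzero morphism, we may assume $Y'=Y$ by Theorem \ref{main}. By
Proposition \ref{end} the morphism is then the restriction of a polynomial in
$\alpha$.
\qed

\section{Ball quotients and plane curves.}

\subsection{}
We now drop the assumption that $(d,k)$ is not exceptional. For an exceptional
pair we have $m=d$, and $K$ is an imaginary quadratic field.

\subsection{Proposition.}\label{fail}
Let $(d,k)$ be exceptional and let $W$ be a twist of $V_d$. For every smooth $X$
there are infinitely many pairwise inequivalent smooth $X'$ with $W(X')\cong
W(X)$.

\pf
It suffices to find $K$-linear isomorphisms $V_d(X')\cong V_d(X)$. Let $\Delta$
be a small slice through $F$ transversal to its $GL(S_1)$-orbit. It has tangent
space $R_d\neq0$ and meets each orbit in finitely many points.

For plane cubics $B_3=\{1,2\}$ and $\sigma=3$. Thus $R_3$ acts as zero on $M_1$
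and $M_2$ for every $F\in U$, and the variation $V_3$ is constant on $\Delta$.

In the other three cases $0\in B_d$ and $d\leq\sigma<2d$, so $M_0=R_0\oplus
R_d$. The Hodge structure $V_d(X)$ is determined by the position of the line
$R_0$ in one eigenspace: the other Hodge summands are its orthogonal complement
in that eigenspace and the complex conjugates of these two spaces. The period
domain is therefore a ball, and the derivative $R_d\to\Hom(R_0,R_d)$ of the
period map is an isomorphism. So the periods of $\Delta$ fill an open subset of
the ball. The rational points of the unitary group of the polarized $K$-vector
space $V_d(X)$ are dense in its real points. Hence the orbit of the period of
$X$ under the rational points meets this open set in infinitely many points.
\qed

\subsection{Plane quintics and sextics.}
For a plane quartic, the half twist is the first cohomology group of Kondo's
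abelian sevenfold \cite[4.2]{vGI}, and by \ref{fail} its isogeny class never
determines the curve. There are analogous abelian varieties in the next two
degrees (cf.\ \cite[4.3, 4.4]{vGI}). For a plane quintic, $V_5$ has an effective
half twist of weight one, which defines an isogeny class of abelian varieties of
dimension $26$. For a plane sextic, each of $V_6$ and $V_3$ gives in the same way
an isogeny class of dimension $21$. By Corollary \ref{twists}, each of these
three isogeny classes determines the very general curve among all smooth plane
curves of the same degree.

\end{document}
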